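\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\title[Projective equivalence on closed three-manifolds]{Projectively equivalent Finsler metrics on closed three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the closed 3-manifolds on which a real-analytic Finsler metric can always be recovered from its oriented unparametrized geodesics, up to a constant factor and a closed 1-form. They are exactly those that are not finitely covered by $S^3$ or by the product of a surface and a circle. In particular, they include all closed hyperbolic 3-manifolds.
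\end{abstract}

\maketitle

\section{Introduction}

Finsler metrics $F,\hat F$ on a manifold $M$ are \textit{projectively equivalent} when their geodesics agree as oriented curves, regardless of parametrization. This always happens if $\hat F=\lambda F+\beta$ with a constant $\lambda>0$ and a closed 1-form $\beta$, and we then call the pair \textit{trivial}. We call $M$ \textit{rigid} if every pair of projectively equivalent real-analytic Finsler metrics on $M$ is trivial. Lang \cite{Lang} proved that closed surfaces of negative Euler characteristic are rigid. We extend his theorem to a complete classification in dimension three.

\begin{thm}\label{main}
Let $M$ be a closed connected real-analytic manifold of dimension $n\in\{2,3\}$. Then $M$ is rigid if and only if it is finitely covered neither by $S^n$ nor by a product $\Sigma\times S^1$, where $\Sigma$ is a closed $(n-1)$-manifold.
\end{thm}

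The metrics need not be reversible and $M$ need not be orientable. For $n=2$ the rigidity statement is Lang's theorem. For $n=3$ the exceptions are the manifolds with geometry $S^3$, $\mathbb E^3$, $S^2\times\R$ or $\mathbb H^2\times\R$. Thus all closed 3-manifolds with geometry $\mathbb H^3$, $\mathrm{Nil}$, $\mathrm{Sol}$ or $\widetilde{\mathrm{SL}}_2$ are rigid, and so are all non-geometric ones. We make no claim for $n\geq4$.

The Riemannian counterpart is due to Matveev \cite{Mat3,MatHyp} and holds for smooth metrics. There the exceptional 3-manifolds are the lens spaces and the Seifert manifolds with zero Euler number. For Finsler metrics in dimension above two, the rigidity results known to us put hypotheses on the metrics or their geodesics, and not only on the manifold; see \cite{AP,APBG}.

The proof is organized as follows. Let $\pi:N\to M$ be the bundle of tangent rays, with fibers $S_x$. An \textit{integral} is a function on $N$ that is invariant under the geodesic flow of $F$. The fiber Hessians $h=(F_{\xi^i\xi^j})$ and $\hat h=(\hat F_{\xi^i\xi^j})$ are positive definite on $T_xM/\R\xi$. Let $\lambda_1\leq\dots\leq\lambda_{n-1}$ be the eigenvalues of $\hat h$ relative to $h$; they are functions on $N$. For $n=3$ we put
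$$\tau=\lambda_1+\lambda_2,\qquad \delta=(\lambda_2-\lambda_1)^2 .$$
These two functions are analytic, and the zeros of $\delta$ are called \textit{umbilics}. From now on $M$ is as in Theorem \ref{main}, and $F,\hat F$ are analytic and projectively equivalent. We start from two facts.

\begin{enumerate}[(a)]
\item\label{A} The $\lambda_i$ are integrals. If they all equal one constant, the pair $F,\hat F$ is trivial. For $n=3$ this is the case as soon as $\delta\equiv0$.
\item\label{B} Let $I=(I_1,\dots,I_k)$ consist of analytic integrals with $dI_1\wedge\dots\wedge dI_k\not\equiv0$. If every component of every regular level of $I$ has virtually abelian fundamental group, then so has $M$.
\end{enumerate}

Neither is new in substance. The integrals in \ref{A} are those of Bucataru \cite{Buc}, who builds on \cite{MT,Tab}, and \ref{B} is a variant of Taimanov's theorem \cite{Tai}, proved by his method. Proofs are included in Sections \ref{SecA} and \ref{SecBC}.

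Lang's argument compares the vanishing entropy of an integrable flow with the growth of $\pi_1(M)$. Zero entropy theorems for analytically integrable geodesic flows have recently appeared in all dimensions \cite{CJ,LLZ}, but they do not settle our problem: $\tau$ and $\delta$ are not known to commute, and they may be dependent. Indeed, the non-trivial pairs of Example \ref{ExFlexible} on $\mathbb H^2\times\R$-manifolds have positive entropy. For $n=3$ we distinguish two cases. In Section \ref{SecBC} we show, with no assumption of commutativity:

\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item\label{C} If $d\tau\wedge d\delta\not\equiv0$, then $\pi_1(M)$ is virtually abelian.
\end{enumerate}

In the remaining case
\begin{equation}\label{dependent}
d\tau\wedge d\delta\equiv0,\qquad\delta\not\equiv0,
\end{equation}
the functions $\lambda_1,\lambda_2$ behave on each sphere $S_x$ like the radii of curvature of a Weingarten surface. We call an umbilic \textit{round} if $\hat F-\lambda_1F$, with $\lambda_1$ frozen at its value there, has a rotationally symmetric leading term along the fiber (Definition \ref{DefRound}). Assuming \eqref{dependent}, we prove in Sections \ref{SecD} and \ref{SecE}:

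\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item\label{DD} Every fiber $S_x$ that does not consist of umbilics contains a round umbilic.
\item\label{E} The closure of the set of round umbilics is a closed 3-manifold invariant under the geodesic flow. Either $\pi_1(M)$ is cyclic, or each component of this manifold covers $M$ and is itself finitely covered by a product $\Sigma\times S^1$.
\end{enumerate}

The idea behind \ref{DD} comes from the work of Hopf \cite{Hopf} and Voss \cite{Voss} on analytic Weingarten spheres in Euclidean space. Their results do not apply directly, because $F$ is not Euclidean on $T_xM$, so we give a full proof.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose the pair $F,\hat F$ is not trivial. If $n=2$, then $\lambda_1$ is a non-constant analytic integral by \ref{A}. The components of its regular levels are closed surfaces with a nowhere vanishing vector field, hence tori or Klein bottles. By \ref{B} the group $\pi_1(M)$ is virtually abelian, so $M$ is finitely covered by $S^2$ or $S^1\times S^1$.

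If $n=3$, then $\delta\not\equiv0$ by \ref{A}. By \ref{C}, \ref{DD} and \ref{E}, either $M$ is finitely covered by some $\Sigma\times S^1$, or $\pi_1(M)$ is virtually abelian. In the second case $M$ has an orientable finite cover with free abelian fundamental group. By geometrization, such a closed 3-manifold is $S^3$, $S^2\times S^1$ or $T^3$; see \cite[Chapter 1]{AFW}.

The converse is the content of Example \ref{ExFlexible}.
\end{proof}

\begin{example}\label{ExFlexible}
Let $M$ be finitely covered by $S^n$ or $\Sigma\times S^1$. Then $M$ has a Riemannian metric $F$ modelled on $S^n$, $\mathbb E^n$, $S^2\times\R$ or $\mathbb H^2\times\R$. For $n=3$ this follows by passing to a regular finite cover, since a smooth finite group action on a closed geometric 3-manifold preserves a geometric structure of the same type \cite{DL,MS}. Diffeomorphic closed analytic manifolds are analytically diffeomorphic \cite{Gra}, so we may take $F$ analytic.

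In each case a classical construction gives a reversible analytic metric $\hat F$ that has the geodesics of $F$ and is not a constant multiple of $F$. Such a pair is non-trivial, as reversibility forces $\beta=0$.
\begin{itemize}
\item The isometries of $S^2\times\R$ and $\mathbb H^2\times\R$ preserve the splitting. Rescale the factor $\R$.
\item If $M$ is flat, with holonomy group $\Phi$ of order $k$, take a linear form $\ell\neq0$, a small $\epsilon>0$ and the parallel norm
$$\hat F(\xi)=|\xi|+\epsilon|\xi|^{1-2k}\prod_{\gamma\in\Phi}\ell(\gamma\xi)^2.$$
\item Let $M=S^n/\Gamma$. For $C\in \mathrm{GL}(n+1,\R)$ let $F_C$ be Beltrami's metric, the pull-back of $F$ under $x\mapsto Cx/|Cx|$. Its geodesics are the great circles, and they have length $2\pi$. Put $\hat F=\sum_{\gamma\in\Gamma}\gamma^*F_C$. The Euler--Lagrange equation is linear in the Lagrangian, so the great circles are geodesics of $\hat F$, of length $2\pi|\Gamma|$. Hence the only multiple of $F$ that $\hat F$ could be is $|\Gamma|F$. This is excluded by choosing $C$ with $F_C>|\Gamma|F$ on some vector.
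\end{itemize}
\end{example}

Theorem \ref{main} fails for smooth metrics on every rigid manifold. The construction in \cite[Example 1]{Lang} shows this for surfaces and carries over to dimension three.

\begin{example}
By the Busemann--Pogorelov construction \cite{Pog}, a smooth positive density on the space of great 2-spheres in $S^3$ defines a smooth reversible Finsler metric whose geodesics are the great circles. The length of a curve is the integral of its number of intersections with the spheres, and a constant density gives a round metric. Increase the density in a small neighborhood of one great sphere. The metric changes, but not over a small ball around a pole of that sphere. Forming a connected sum inside this ball gives a non-trivial smooth pair on any closed 3-manifold.
\end{example}

\section{The Hilbert forms and proof of \ref{A}}\label{SecA}

\begin{defn}
An \textit{analytic Finsler metric} is a positively 1-homogeneous function $F$ on $TM$ that is positive and real-analytic on $TM\setminus0$, and for which $F^2$ has positive definite fiber Hessian there. The last condition means that $h$ is positive semidefinite with kernel $\R\xi$. The \textit{Hilbert form} of $F$ is the 1-form $\alpha=F_{\xi^i}dx^i$ on $N$.
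\end{defn}

The form $\alpha$ is a contact form, and its Reeb field $X$ generates the unit speed geodesic flow $\varphi_t$. Put $\omega=d\alpha$ and $\hat\omega=d\hat\alpha$, where $\hat\alpha$ is the Hilbert form of $\hat F$. Projective equivalence makes the two Reeb fields proportional. Hence $\iota_X\hat\omega=0$, and $\varphi_t$ preserves $\hat\omega$.

The form $\omega$ is symplectic on $Q=\ker\alpha$. So the equation
$$\hat\omega(a,b)=\omega(Aa,b),\qquad a,b\in Q,$$
defines an analytic endomorphism $A$ of $Q$. It commutes with the flow and satisfies $\omega(Aa,b)=\omega(a,Ab)$.

Let $V=\ker d\pi\subset Q$. For $v\in V$ we have $\omega(v,\cdot)=h(v,d\pi\,\cdot)$, and likewise for $\hat\omega$. Thus $V$ is Lagrangian for both forms, $AV=V$, and $A|_V=h^{-1}\hat h$. Explicitly, write $\xi=(u,1)$ in linear coordinates on $T_xM$, and put $f(u)=F(x,(u,1))$ and $\hat f(u)=\hat F(x,(u,1))$. Then
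\begin{equation}\label{chart}
A|_V=(D^2f)^{-1}D^2\hat f .
\end{equation}

\begin{proof}[Proof of \ref{A}]
The subspaces $V_t(z)=d\varphi_{-t}\big(V(\varphi_tz)\big)$ are Lagrangian and $A$-invariant, and $A$ has the eigenvalues $\lambda_i(\varphi_tz)$ on $V_t(z)$. Short geodesics have no conjugate points, so
\begin{equation}\label{splitting}
Q=V\oplus V_t\qquad\text{for all small }t\neq0 .
\end{equation}
The form $\omega$ pairs $V$ with $V_t$, and $A|_{V_t}$ is the transpose of $A|_V$. Therefore $\lambda_i(\varphi_tz)=\lambda_i(z)$. Moreover, an eigenbasis of $V$ and the dual basis of $V_t$ give linear coordinates $p_i,q_i$ on $Q(z)$ with
\begin{equation}\label{normalform}
\omega=\sum_i dp_i\wedge dq_i,\qquad\hat\omega=\sum_i\lambda_i\,dp_i\wedge dq_i .
\end{equation}

Suppose all $\lambda_i$ equal a constant $\lambda$. Then $\hat h=\lambda h$, so $\beta=\hat F-\lambda F$ is linear on each tangent space. Since $\pi^*d\beta=\hat\omega-\lambda\omega=0$, the pair is trivial.

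If $n=3$ and $\delta\equiv0$, then $\hat\omega=\frac\tau2\,\omega$, and so $d\tau\wedge\omega=0$. As $\omega$ has rank four, $\tau$ is constant.
\end{proof}

\section{Independent integrals and proof of \ref{B} and \ref{C}}\label{SecBC}

Here and in the next section we use the basic properties of subanalytic sets: stratification, dimension, curve selection and triangulation \cite{BM,Har}.

\begin{proof}[Proof of \ref{B}]
The critical values of $I$ form a compact subanalytic set without interior points. Take a subanalytic triangulation of $\R^k$ whose $(k-1)$-skeleton contains them, and let $Y\subset N$ be the preimage of this skeleton. It is closed and subanalytic. It is nowhere dense, because $I$ is a submersion on a dense open set. Over each open $k$-simplex, $I$ is a trivial bundle by Ehresmann's theorem. So every component of $N\setminus Y$ is flow-invariant and has virtually abelian fundamental group.

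Triangulate $N$ with $Y$ as a subcomplex. Lift everything to the ray bundle $\widetilde N$ of the universal cover $\widetilde M$, on which $G=\pi_1(M)$ acts. Let $O$ be a component of $\widetilde N\setminus\widetilde Y$, with stabilizer $G_O$. Then $O/G_O$ is a component of $N\setminus Y$, and $G_O$ is a quotient of its fundamental group. Hence $G_O$ is virtually abelian. Since $O/G_O$ consists of finitely many open simplices, we have $\overline O\subset G_OK_O$ for some compact set $K_O$.

Fix $\tilde x\in\widetilde M$. The sets $\overline O$ form a locally finite cover of $\widetilde N$, so finitely many of them, say $\overline O_1,\dots,\overline O_r$, cover $S_{\tilde x}$. They are flow-invariant, and every point of $\widetilde M$ lies on a geodesic from $\tilde x$. Therefore their projections cover $\widetilde M$, and
$$G=\bigcup_{j=1}^rG_{O_j}\cdot\{g\in G\mid g\tilde x\in\pi(K_{O_j})\}.$$
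The sets in braces are finite. If a group is a finite union of cosets of subgroups, one of these subgroups has finite index \cite{Neu}. Thus $G$ is virtually abelian.
\end{proof}

\begin{proof}[Proof of \ref{C}]
Put $I=(I_1,I_2)=(\tau,\delta)$. Define analytic vector fields $Z_1,Z_2$ by $\alpha(Z_j)=0$ and $\iota_{Z_j}\omega=dI_j$. They commute with $X$ and preserve $\omega$. The functions
$$b=\omega(Z_1,Z_2)=dI_1(Z_2)=-dI_2(Z_1),\qquad\hat b=\hat\omega(Z_1,Z_2)$$
are analytic integrals.

\textbf{Firstly,} we settle two cases by \ref{B}. If some analytic integral $J$ satisfies $dJ\wedge dI_1\wedge dI_2\not\equiv0$, then the components of the regular levels of $(J,I_1,I_2)$ are closed surfaces tangent to $X$, hence tori or Klein bottles. If $b\equiv0$, then $[Z_1,Z_2]$ is annihilated by $\alpha$ and $\omega$, so it vanishes. Then $X,Z_1,Z_2$ form a commuting frame on each regular level of $I$, whose components are therefore 3-tori.

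So we may assume that $b\not\equiv0$ and that $dJ\wedge dI_1\wedge dI_2\equiv0$ for every analytic integral $J$. The union of the regular levels of $I$ is dense. Hence there is an open set in $N$ on which $b\neq0$ and which $I$ fibers over a disc $\D\subset\R^2$ with closed connected fibers $L$. On this set every analytic integral is a function on $\D$. In particular, $Z_1,Z_2$ project to a frame on $\D$, and their local flows take fibers to fibers. Since $b\neq0$, the plane $TL\cap Q$ is symplectic, so $\alpha|_L$ is a contact form.

\textbf{Secondly,} we show that an open set of geodesics is closed. By \eqref{normalform},
\begin{equation}\label{wedge}
2\,\hat\omega\wedge\omega=\tau\,\omega^2,\qquad(\hat\omega-\mu\omega)^2=\tfrac14\big((\tau-2\mu)^2-\delta\big)\,\omega^2
\end{equation}
for every function $\mu$. Insert $Z_1,Z_2$ into the first identity and restrict to $L$. This gives $\hat\omega|_L=\mu\,\omega|_L$, where $\mu=\tau-\hat b/b$ is a function on $\D$.

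Since $\hat\omega-\mu\omega$ restricts to zero on all fibers, so does its Lie derivative along $Z_j$. For the 1-forms $\theta_j=(\iota_{Z_j}\hat\omega)|_L$ this says that
$$d\theta_j=(Z_j\mu)\,\omega|_L .$$
The 3-form $\omega\wedge\theta_j$ on $L$ is annihilated by $X$ and thus vanishes. By Stokes' theorem,
$$(Z_j\mu)\int_L\alpha\wedge\omega=\int_L\alpha\wedge d\theta_j=\int_L\omega\wedge\theta_j=0 .$$
Hence $\mu$ is constant on $\D$ and the $\theta_j$ are closed.

Now insert $Z_1,Z_2$ into the second identity of \eqref{wedge} and restrict to $L$. We obtain
$$\theta_1\wedge\theta_2=c\,d\alpha|_L,\qquad c=-\tfrac b4\big((\tau-2\mu)^2-\delta\big).$$
The function $c$ is constant on each $L$. As $\tau,\delta$ are coordinates on $\D$, we may pass to a smaller disc on which $c\neq0$. Then $\theta_1,\theta_2,\alpha$ is a coframe on $L$, and the dual frame spans a Heisenberg Lie algebra with center $\R X$. So $L$ is the quotient of the Heisenberg group by a cocompact lattice. Such a lattice is not abelian, so it contains a non-trivial commutator, which is central. Therefore $\varphi_t$ is periodic on each $L$.

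\textbf{Finally,} the map $(z,t)\mapsto\varphi_tz$ pulls $\alpha$ back to $\alpha+dt$. Hence $dt=0$ on each stratum of the analytic set $\{(z,t)\mid\varphi_tz=z\}$, and the flow has only countably many periods. By Baire's theorem there is $T>0$ such that $\varphi_T$ is the identity on a non-empty open set, and thus on $N$ by analyticity.

The closed geodesics of length $T$ starting at a point $x$ all represent the same element $g\in\pi_1(M,x)$, because $S_x$ is connected. Every element of $\pi_1(M,x)$ is represented by a geodesic loop, so it is a power of $g$ times the class of a loop of length less than $T$. There are finitely many such classes. Hence $\pi_1(M)$ is virtually cyclic.
\end{proof}

\section{Umbilics and proof of \ref{DD}}\label{SecD}

In this section and the next, $n=3$ and \eqref{dependent} holds. The set $U=\{\delta=0\}$ of umbilics is closed, flow-invariant and nowhere dense.

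\begin{defn}\label{DefRound}~
\begin{enumerate}
\item A point $x\in M$ is a \textit{pole} if $S_x\subset U$. The set of poles is denoted by $P$.
\item A \textit{normal chart} at $z\in S_x$ is a chart $u=(u^1,u^2)$ of $S_x$ as in \eqref{chart}, in which $z$ is the origin and $D^2f(0)=\Id$.
\item An umbilic with eigenvalue $\lambda$ is \textit{round of degree $m$} if, in a normal chart, $\hat f-\lambda f$ is the sum of an affine function and $c|u|^m+O(|u|^{m+1})$, where $c\neq0$ and $m\geq4$ is even.
\end{enumerate}
\end{defn}

The set $P$ is closed and nowhere dense. For $x\notin P$, the set $S_x\setminus U$ is dense in $S_x$ by analyticity.

The image $\Lambda=(\lambda_1,\lambda_2)(N)\subset\R^2$ is compact and subanalytic. By \eqref{dependent} and Sard's theorem it has dimension at most one. Its diagonal points lie in the frontier of its off-diagonal part, so there are finitely many of them. At each of these points $\Lambda$ has finitely many tangent half-lines.

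Let $W=\{\delta<\delta_0\}$ with $\delta_0>0$ small. For $z\in W$, let $(\lambda,\lambda)$ be the diagonal point of $\Lambda$ nearest to $(\lambda_1,\lambda_2)(z)$. Then $\lambda$ is locally constant on $W$. We put
$$B=A|_V-\lambda\Id\quad\text{on }W,\qquad\rho=\frac{\det B}{\tr(B^2)}\quad\text{on }W\setminus U .$$
The zero set of $B$ is $U$. The function $\rho$ is flow-invariant and depends only on the direction of $(\lambda_1-\lambda,\lambda_2-\lambda)$. Hence there is a finite set $R\subset\R$ with
\begin{equation}\label{finite}
\operatorname{dist}(\rho(z),R)\to0\qquad\text{as }\delta(z)\to0 .
\end{equation}
After decreasing $\delta_0$, the element $\bar\rho(z)\in R$ nearest to $\rho(z)$ is a locally constant, flow-invariant function on $W\setminus U$.

On $S_x\setminus U$ the eigenlines of $A|_V$ form a field of unordered pairs of $h$-orthogonal lines, which we call the \textit{cross field}. Its index at an isolated singularity is its total rotation along a small circle, divided by $2\pi$. The Poincar\'e--Hopf theorem holds for such fields.

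\begin{lem}\label{types}
Let $z\in U\cap S_x$ with $x\notin P$. Then $\rho|_{S_x\setminus U}$ has a limit $\rho_0\in R$ at $z$, and one of the following holds.
\begin{enumerate}[(i)]
\item $\rho_0=-\frac12$, and $z$ is isolated in $U\cap S_x$ and has negative index.
\item $z$ is round of some degree $m$, $\rho_0=\frac{m-1}{1+(m-1)^2}$, and $z$ is isolated in $U\cap S_x$ and has index $1$.
\item $\rho_0=0$, and the cross field has a limit at $z$.
\end{enumerate}
\end{lem}

\begin{proof}
In a normal chart put $g=\hat f-\lambda f$ and $H=D^2g$. Then $H(0)=0$, and $H\not\equiv0$ since $x\notin P$. So the leading term of $H$ is $D^2p$ for a homogeneous polynomial $p\neq0$ of degree $m\geq3$.

For a symmetric matrix $K\neq0$ write $\rho(K)=\det K/\tr(K^2)$. By \eqref{chart} we have $B=H+o(|H|)$ as $u\to0$. By \eqref{finite}, all accumulation values of $\rho(H(u))$ as $u\to0$ therefore lie in $R$. In particular the rational function $\rho(D^2p)$ takes its values in $R$, so it is a constant $\rho_0$.

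Put $w=u^1+iu^2$ and $\psi=p_{w\bar w}$. The eigenvalues of $D^2p$ are $2(\psi\pm|p_{ww}|)$.

\textbf{Firstly,} suppose $\psi\equiv0$. Then $\rho_0=-\frac12$, and $p_{ww}$ is a non-zero multiple of $w^{m-2}$. For $u\neq0$ the matrix $D^2p$ has distinct eigenvalues, and its eigenlines are given by $p_{ww}\,dw^2\in\R$. So $z$ is isolated and has index $1-\frac m2<0$. This is (i).

\textbf{Secondly,} suppose $\psi\not\equiv0$ and $\rho_0\neq0$. Then
\begin{equation}\label{kappa}
p_{ww}\,p_{\bar w\bar w}=\kappa\,\psi^2
\end{equation}
with a constant $\kappa\neq1$. We also have
\begin{equation}\label{codazzi}
\partial_{\bar w}p_{ww}=\partial_w\psi,\qquad\partial_wp_{\bar w\bar w}=\partial_{\bar w}\psi .
\end{equation}
The right-hand sides are not zero, as $\psi$ is real and non-constant. So $\kappa\neq0$.

Assume that $\ell=aw+b\bar w$ with $ab\neq0$ divides $\psi$ in $\mathbb C[w,\bar w]$, with multiplicity $k\geq1$. By \eqref{codazzi} its multiplicity in each of $p_{ww}$ and $p_{\bar w\bar w}$ is $0$ or $k$, and by \eqref{kappa} it is $k$ in both. Write
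$$p_{ww}=\ell^k\psi_0,\qquad\psi=\ell^k\psi_1,\qquad p_{\bar w\bar w}=\ell^k\psi_2 .$$
Modulo $\ell$, equation \eqref{codazzi} gives $b\psi_0\equiv a\psi_1$ and $a\psi_2\equiv b\psi_1$. Hence $\psi_0\psi_2\equiv\psi_1^2\not\equiv0$, which contradicts $\kappa\neq1$.

So $\psi$ is a monomial. Being real, it is a multiple of $|w|^{m-2}$, and $m$ is even. By \eqref{kappa} the polynomial $p_{ww}$ is a monomial too, and it is then determined by \eqref{codazzi}. It follows that $p=c|u|^m$. The eigenlines of $D^2p$ are radial and tangential, and the ratio of the eigenvalues is $m-1$. This gives (ii).

\textbf{Finally,} suppose $\rho_0=0$. A binary form with vanishing Hessian determinant is a multiple of a power of a linear form. After a rotation we thus have $p=c(u^1)^m$. We claim that
\begin{equation}\label{flat}
|He_2|=o(|H|)\qquad\text{as }u\to0 .
\end{equation}
This implies that $B/|B|$ accumulates only at $\pm\operatorname{diag}(1,0)$, which gives (iii).

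If \eqref{flat} fails, curve selection gives $\epsilon>0$ and an analytic arc $u=u(t)$ with $u(0)=0$ along which $|He_2|>\epsilon|H|$ for $t>0$. The arc is tangent to the $u^2$-axis, since in any other direction the leading term of $H$ dominates. With $d=m-2$ it follows that $|H(u)|=o(|u|^d)$ along the arc. We rescale around the points of the arc by setting
$$r=r(t)=\min_{1\leq k\leq d}\Big(\frac{|H(u)|}{|D^kH(u)|}\Big)^{1/k},\qquad H_t(\zeta)=\frac{H(u+r\zeta)}{|H(u)|},$$
where a quotient with zero denominator counts as $+\infty$. Since $D^dH(0)\neq0$, we have $r^d=O(|H(u)|)$, and so $r=o(|u|)$.

By construction $|D^kH_t(0)|\leq1$ for $0\leq k\leq d$, with equality for $k=0$ and for at least one $k\geq1$. On compact sets, $|D^{d+1}H_t|=O(r^{d+1}/|H(u)|)=O(r)$. Hence, along a sequence $t\to0$, the $H_t$ converge in $C^{d+1}_{\mathrm{loc}}$ to a non-constant polynomial matrix $H_\infty$ of degree at most $d$. It is the Hessian of a function, and $H_\infty(0)e_2\neq0$.

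Every analytic vector-valued germ $\phi(t)$ satisfies $|\dot\phi|=O(|\phi|/t)$ as $t\downarrow0$. Also $|\dot u|\geq|u|/(2t)$ for small $t>0$. Taking $\phi(t)=D^kH(u(t))$ and $e=\dot u/|\dot u|$, we get $|\partial_eD^kH(u)|=O(|D^kH(u)|/|u|)$. Therefore
$$|\partial_eD^kH_t(0)|=O(r/|u|)\to0\qquad(0\leq k\leq d).$$
As $e\to\pm e_2$, the matrix $H_\infty$ does not depend on $\zeta^2$. A non-constant Hessian with this property has the form
$$H_\infty=\begin{pmatrix}\chi(\zeta^1)&a\\a&b\end{pmatrix}$$
with constants $a,b$ and a non-constant polynomial $\chi$.

The rational function $\rho(H_\infty)=(b\chi-a^2)/(\chi^2+2a^2+b^2)$ takes its values in $R$, because $u+r\zeta\to0$. So it is constant, and letting $\zeta^1\to\infty$ shows that it is zero. Thus $a=b=0$, contrary to $H_\infty(0)e_2\neq0$. This proves \eqref{flat}.
\end{proof}

\begin{proof}[Proof of \ref{DD}]
Let $x\notin P$ and suppose that $S_x$ has no round umbilic. The compact analytic set $U\cap S_x$ has finitely many isolated points, so there are finitely many umbilics of type (i). At all other umbilics the cross field has a limit. Being densely defined, it extends continuously to the complement of the points of type (i). Their indices are negative and must add up to $2$, which is impossible.
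\end{proof}

\section{The manifold of round umbilics and proof of \ref{E}}\label{SecE}

Let $\Omega_0$ be the set of round umbilics and $\Omega$ its closure in $N$. By \ref{DD} we have $\pi(\Omega_0)=M\setminus P$, so $\pi(\Omega)=M$. A \textit{box} is a subset of $W$ which, in local coordinates $(y,u)$ as in \eqref{chart}, is the product $O\times\D$ of an open ball in $M$ and a closed disc. The sets $\{y\}\times\D$ are its \textit{slices}.

Extend $\bar\rho$ to all of $W'=W\setminus\pi^{-1}(P)$ by giving it the value $\rho_0$ of Lemma \ref{types} at umbilics. By that lemma it is locally constant along the fibers, so it is constant on every slice with $y\notin P$. Each such slice contains a non-umbilic point, and $\bar\rho$ is constant on a neighborhood of that point in $N$. Hence $\bar\rho$ is locally constant on $W'$. Since non-umbilic points are dense, it follows that
\begin{equation}\label{invariant}
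\bar\rho(\varphi_tz)=\bar\rho(z)\qquad\text{whenever }z,\varphi_tz\in W'.
\end{equation}
By Lemma \ref{types}, $\Omega_0=\{z\in U\cap W'\mid\bar\rho(z)>0\}$, and $\bar\rho$ determines the degree of a round umbilic.

\begin{lem}\label{graph}
Near a point $z\in\Omega_0$ of degree $m$, the set $U$ is the image of an analytic local section of $\pi$ and consists of round umbilics of degree $m$.
\end{lem}

\begin{proof}
Use coordinates $(y,u)$ that restrict to a normal chart at $z$, and put $g(y,u)=\hat f-\lambda f$. The equations
\begin{equation}\label{section}
\partial_{u^1}^{m-1}g=\partial_{u^2}^{m-1}g=0
\end{equation}
hold at $z$, and their Jacobian with respect to $u$ is $c\,m!\Id$ there. So they define an analytic section in a small box $O\times\D\subset W'$ around $z$. We choose first $\D$ and then $O$ so small that $z$ is the only umbilic in its slice and $O\times\partial\D$ contains no umbilic.

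As $\bar\rho$ is constant on the box, all umbilics in it are round of degree $m$. In particular they satisfy \eqref{section} and have index $1$. The rotation of the cross field along $\{y\}\times\partial\D$ does not depend on $y$. So every slice contains exactly one umbilic.
\end{proof}

The next lemma shows that nothing degenerates over the poles.

\begin{lem}\label{manifold}
We have $\Omega=\bigcup_{t\in\R}\varphi_t(\Omega_0)$. Consequently, $\Omega$ is a closed, flow-invariant, three-dimensional analytic submanifold of $N$, and it is open in $U$.
\end{lem}

\begin{proof}
Let $z=\lim z_j$ with $z_j\in\Omega_0$. Put $y_j=\pi(z_j)\notin P$ and $\gamma(t)=\pi(\varphi_tz)$. We first show that $\gamma(\R)$ is not contained in $P$. Suppose it is, and take a box $O\times\D$ around $z$. For large $j$ the slice $\{y_j\}\times\D$ contains $z_j$. So all umbilics in this slice are round, and in particular isolated.

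Fix a small $s>0$. For $t\in[s,2s]$ and $y$ near $\gamma(0)$, the shortest geodesic from $y$ to $\gamma(t)$ is unique and depends smoothly on $(y,t)$. For $y=\gamma(0)$ its initial direction is $z$. So for $y=y_j$ with $j$ large, these initial directions form a connected subset of $\{y_j\}\times\D$. They are umbilics, because the geodesics pass through poles and $U$ is flow-invariant. Hence they all coincide.

Thus a single geodesic from $y_j$ contains the arc $\gamma([s,2s])$. It traverses the arc in the same sense as $\gamma$, since the distance from $y_j$ to $\gamma(t)$ converges to $t$ in $C^1([s,2s])$. So this geodesic is $\gamma$, and $y_j\in\gamma(\R)\subset P$, a contradiction.

Locally, $\gamma^{-1}(P)$ is the common zero set of the analytic functions $t\mapsto\delta(\gamma(t),\xi)$. It is not all of $\R$, so it is discrete. If $\gamma(t)\notin P$, then for large $j$ we have $\bar\rho(\varphi_tz)=\bar\rho(\varphi_tz_j)=\bar\rho(z_j)>0$ by \eqref{invariant}. So $\varphi_tz\in\Omega_0$ for all $t$ outside a discrete set. This proves the first assertion, and the second follows from Lemma \ref{graph}.
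\end{proof}

\begin{lem}\label{killing}
The 1-form $\alpha|_\Omega$ is closed, and the flow preserves a smooth Riemannian metric on $\Omega$.
\end{lem}

\begin{proof}
Put $E=T\Omega\cap Q$, so that $T\Omega=\R X\oplus E$. Let $\nu=Q|_\Omega/E$ be the normal bundle of $\Omega$. A function or tensor that vanishes to order $k$ along $\Omega$ has a well-defined leading term, which is a homogeneous polynomial of degree $k$ on the fibers of $\nu$.

\textbf{Firstly,} we construct an invariant Euclidean metric on $\nu$. Let $z\in\Omega_0$ have degree $m$. By Lemma \ref{graph} we may identify $\nu(z)$ with $V(z)$, and near $z$ the tensor $B$ vanishes to order $m-2$ along $\Omega$. In a normal chart its leading term at $z$ is $D^2(c|u|^m)$. So $\tr B$ has the leading term
$$q(u)=c\,m^2|u|^{m-2}.$$
The function $\tr B=\tau-2\lambda$ is flow-invariant. By Lemma \ref{manifold} its order of vanishing is therefore locally constant on all of $\Omega$, and $|q|^{2/(m-2)}$ is a smooth, flow-invariant, positive definite quadratic form on $\nu$.

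\textbf{Secondly,} we show that $\omega|_E=0$. By density it suffices to do so at $z\in\Omega_0$. Choose a small $t\neq0$ with $\varphi_tz\in\Omega_0$. In the splitting \eqref{splitting}, the endomorphism $A-\lambda\Id$ is the direct sum of $B$ and $\varphi_t^*B$. So near $z$ it vanishes to order $m-2$ along $\Omega$. Let $A'(u)\in\operatorname{End}Q(z)$, $u\in\nu(z)$, be its leading term, and let $\bar A$ be the mean of $A'(u)$ over the unit circle of $\nu(z)$.

On this circle $q$ has a constant value $\sigma=\pm1$. On $V$ we have $A'(u)=D^2(c|u|^m)$, whose mean is scalar by rotational symmetry and has trace $\sigma$. Thus $\bar A|_V=\frac\sigma2\Id$. The same computation at $\varphi_tz$, together with the invariance of $q$, gives $\bar A|_{V_t}=\frac\sigma2\Id$. Hence
\begin{equation}\label{mean}
\bar A=\tfrac\sigma2\Id .
\end{equation}

Now take coordinates $(s^1,s^2,s^3,u^1,u^2)$ near $z$ in which $\Omega=\{u=0\}$. The form $\eta=\hat\omega-\lambda\omega$ is closed. Its coefficients and their $s$-derivatives are $O(|u|^{m-2})$. Therefore
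$$\partial_{u^k}\,\eta(\partial_{s^i},\partial_{s^j})=\partial_{s^i}\,\eta(\partial_{u^k},\partial_{s^j})-\partial_{s^j}\,\eta(\partial_{u^k},\partial_{s^i})=O(|u|^{m-2}),$$
and so $\eta(\partial_{s^i},\partial_{s^j})=O(|u|^{m-1})$. For the leading term this means that $\omega(A'(u)a,b)=0$ for all $a,b\in E(z)$ and $u\in\nu(z)$. Averaging over $u$ and using \eqref{mean}, we get $\omega(a,b)=0$.

\textbf{Finally,} $\omega|_E=0$ and $\iota_X\omega=0$ show that $\alpha|_\Omega$ is closed. Since $E$ is Lagrangian, $\omega$ identifies $E$ with the dual of $\nu$, compatibly with the flow. So $E$ inherits an invariant Euclidean metric. We extend it to $T\Omega$ by making $X$ a unit vector orthogonal to $E$.
\end{proof}

\begin{proof}[Proof of \ref{E}]
The first assertion is Lemma \ref{manifold}.

Suppose there is a pole $x$. The set $\Omega\cap S_x$ is non-empty and closed. It is open in $S_x$, because $\Omega$ is open in $U\supset S_x$. So $S_x$ lies in a component $\Omega'$ of $\Omega$. By Lemma \ref{killing} the nowhere vanishing form $\alpha|_{\Omega'}$ defines a cooriented foliation, and the 2-sphere $S_x$ is a leaf. By Reeb's stability theorem $\Omega'$ is an $S^2$-bundle over the circle, so $\pi_1(\Omega')\cong\mathbb Z$. Every element of $\pi_1(M,x)$ is represented by a geodesic loop. The lift of this loop to $N$ stays in $\Omega'$ and can be closed up inside $S_x$. Hence $\pi_1(\Omega')\to\pi_1(M)$ is onto, and $\pi_1(M)$ is cyclic.

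Suppose now that there is no pole. Then $W'=W$, so $\Omega_0$ is closed and $\Omega=\Omega_0$. By Lemma \ref{graph} each component $\Omega'$ of $\Omega$ is a finite cover of $M$. Following Tischler \cite{Tis}, approximate $\alpha|_{\Omega'}$ by a closed 1-form with rational periods that is still positive on $X$. A multiple of it is the differential of a submersion $\Omega'\to S^1$. A component $\Sigma$ of a fiber is a closed surface transverse to $X$.

By Lemma \ref{killing} the closure of $\{\varphi_t\}$ in the isometry group of $\Omega'$ is a torus. So $X$ can be approximated by the generator of a circle action that is still transverse to $\Sigma$. The action map $\Sigma\times S^1\to\Omega'$ is then a local diffeomorphism between closed connected manifolds, hence a finite covering.
\end{proof}

\end{document}
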